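\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\Perf}{\operatorname{Perf}}
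\newcommand{\Qcoh}{\operatorname{Qcoh}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Dfp}{\cD_{\mathrm{fp}}}
\newcommand{\Dall}{\cD_{\mathrm{all}}}
\newcommand{\irs}[1]{\sqrt[\infty]{#1}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Parabolic decompositions on log regular schemes]{Semi-orthogonal decompositions of parabolic sheaves on log regular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decompose the derived category generated by the finitely presented parabolic sheaves on a log regular scheme into non-commutative resolutions of the strata. This extends a theorem of Scherotzke, Sibilla and Talpo from simple normal crossings and simplicial boundaries to arbitrary toric singularities. The subcategory of perfect complexes has such a decomposition exactly in the simplicial case. We deduce a formula of Hagihara--Nizio{\l} type for all additive invariants.
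\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Scherotzke, Sibilla and Talpo \cite{SST} proved that the perfect complexes on the infinite root stack of a simple normal crossings pair have a semi-orthogonal decomposition (\emph{sod}) with infinitely many factors for each boundary stratum. They extended this to simplicial log structures, and at the end of \cite[\S4.2]{SST} they posed the problem of the general log smooth case. We solve this problem for log regular schemes with Zariski log structure, in any characteristic, including mixed characteristic.
\begin{itemize}
\item The category generated by the finitely presented parabolic sheaves always decomposes along the strata.
\item Its subcategory of perfect complexes does so if and only if the log structure is simplicial. In that case the two categories are equal.
\end{itemize}

\subsection{Parabolic sheaves and toric singularities}
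Let $X$ be a log regular scheme with open stratum $X^\circ$. Parabolic sheaves with rational weights on $X$ are the quasi-coherent sheaves on the infinite root stack $\irs X$, and the finitely presented ones are the finitely presented sheaves on the Kummer flat site \cite{BV,TV}. We write
$$\Dfp(X)\subset\Qcoh(\irs X)$$
for the complexes that lie, Zariski locally on $X$, in the thick subcategory generated by the finitely presented sheaves. It is the smallest locally defined thick subcategory that contains $\Perf(\irs X)$ and is stable under truncation (Proposition \ref{prop:fp}). Thus it plays the role of the bounded derived category of coherent sheaves.

\subsubsection*{\textbf{Conic resolutions}}
The closure $Z$ of a stratum is again log regular, and is usually singular. Our factors are categories which we call \emph{conic resolutions} of $Z$ (Definition \ref{def:conic}). Zariski locally on $Z$, such a category is the bounded derived category of finite modules over an algebra
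$$\End\big(\cO_Z(E_1)\oplus\dots\oplus\cO_Z(E_r)\big),$$
and all these modules have finite projective dimension. The $E_k$ are Weil divisors obtained by rounding down a convex family of real boundary divisors. Rounding down the principal real boundary divisors gives the \emph{standard} conic resolution $\cC(Z)$. If $Z$ is simplicial, its only conic resolution is the category of perfect complexes on its canonical root stack. If $Z$ is regular, this is $\Perf(Z)$.

\subsubsection*{\textbf{The main theorem}}

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
Let $X$ be a log regular scheme. There is an $X$-linear sod
$$\Dfp(X)=\langle\cA_S,\ S\text{ a stratum of }X\rangle$$
in which $\cA_S$ is supported on $\ol S$ and $\cA_{X^\circ}\simeq\cC(X)$. For $S\neq X^\circ$, the category $\cA_S$ has a sod with countably infinitely many factors. Each of them is admissible in $\Dfp(X)$ and is equivalent to a conic resolution of $\ol S$.
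\end{mainthm}

The order of the factors can be prescribed arbitrarily. For a regular scheme $X$ we obtain a sod of $\Perf(\irs X)$ with factors $\Perf(\ol S)$, as in \cite[Theorem A]{SST}. There the factors are labelled by $(\bQ/\bZ)^{|S|,*}=(\bQ/\bZ\setminus\{0\})^{|S|}$, where $|S|$ is the codimension. We may use the same labels, after choosing a bijection.

Outside the simplicial case one has to go beyond perfect complexes.

\begin{mainthm}[Theorem \ref{thm:perf}]\label{B}
The following conditions on a log regular scheme $X$ are equivalent.
\begin{enumerate}
\item There is an $X$-linear sod $\Perf(\irs X)=\langle\cA_S\rangle$ with $\cA_S$ supported on $\ol S$, such that $\cA_S$ is non-zero at the generic point of $S$ whenever $|S|=1$.
\item The log structure of $X$ is simplicial.
\end{enumerate}
\end{mainthm}

\subsection{Additive invariants}
Let $\cU$ be the universal additive invariant \cite{BGT}. A non-simplicial stratum may contribute several different conic resolutions to Theorem \ref{A}. We do not know whether one can use only the standard ones, or only commutative resolutions. We prove that both are possible on the level of motives.

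\begin{mainthm}[Theorems \ref{thm:motive} and \ref{thm:blowup}]\label{C}
For every log regular scheme $X$ and every log blow-up $Y\to X$ there are equivalences
$$\cU(\Dfp(X))\simeq\bigoplus_S\ \bigoplus_{(\bQ/\bZ)^{|S|,*}}\cU(\cC(\ol S)),\qquad\cU(\Dfp(X))\simeq\cU(\Dfp(Y)).$$
\end{mainthm}

These equivalences depend on choices. By \cite{Ni2} one can take $Y$ to be a regular scheme, and then its closed strata are regular too.

\begin{maincor}
Let $Y\to X$ be a log blow-up with $Y$ regular. For every additive invariant $\mathrm H$,
$$\mathrm H(\Dfp(X))\simeq\bigoplus_{T}\ \bigoplus_{(\bQ/\bZ)^{|T|,*}}\mathrm H(\ol T),$$
where $T$ runs over the strata of $Y$.
\end{maincor}

For $Y=X$ and $\mathrm H=K$ this is the structure theorem of Hagihara and Nizio{\l} \cite{Ha,Ni1}, in its Kummer flat form.

\subsection{Relation to work of other authors}
The proof in \cite{SST} iterates the sod of a root stack along a Cartier divisor \cite{IU,BLS}, and the simplicial case is reduced to this by passing to the canonical root stack. The sequel \cite{SST2} treats normal crossings divisors that are not simple. Both papers allow stacks, and singularities away from the boundary. We do not pursue these directions, nor boundaries with self-intersections.

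In the non-simplicial case some boundary component is not Cartier on any root stack. We replace root stacks by posets of chambers of periodic hyperplane arrangements, and add one family of hyperplanes at a time. The main step, Theorem \ref{thm:deletion}, is a categorical form of the deletion--restriction count of chambers \cite{Za}. Deletion and restriction functors for other algebras attached to arrangements appear in \cite{LLM,LLLM}.

For affine toric varieties, $\cC(X)$ is the non-commutative resolution of \v Spenko--Van den Bergh \cite{SV1} and Faber--Muller--Smith \cite{FMS}. It is also the Cox category of \cite{Cox}, and the use of chambers goes back to Bondal and to Bruns and Gubeladze (see \cite{Cox,FMS}). Section \ref{sec:reg} and Lemma \ref{lem:thick} adapt the Koszul arguments of \cite{SV1,SV2}. They use the Cox construction, which underlies the stacks of Satriano \cite{Sa} that \cite{SST} proposed as a tool. Describing modules over a poset by pull-back from a simpler poset is an idea used by Miller \cite{Mi}. Vaintrob \cite{Va} proved invariance under toroidal modifications for an ``almost'' version of parabolic sheaves, and Proposition \ref{prop:all} is a statement of the same kind for a small category.

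\subsection*{Conventions}
A \emph{log regular scheme} is an integral noetherian scheme with a fine saturated log structure on its Zariski site that is regular in the sense of \cite{Kato}. Toroidal embeddings without self-intersection are examples. Derived categories are stable $\infty$-categories. The notation $\langle\cA,\cB\rangle$ includes the condition $\RHom(\cB,\cA)=0$. A subcategory is \emph{$X$-linear} if it is stable under tensoring with $\Perf(X)$.

\section{Preliminaries}

\subsection{Log regular schemes}
We recall the following facts from \cite{Kato}. A log regular scheme $X$ is normal, and its log structure is the sheaf of functions that are invertible on $X^\circ$. It has finitely many strata. We write $S\le T$ if $S\subset\ol T$. Let $P_S$ be the characteristic monoid along $S$, and set $L_S=P_S^{\mathrm{gp}}$ and $V_S=L_S\otimes\bR$. The strata $T\ge S$ correspond to the faces $F$ of $P_S$, with $P_T=P_S/F$. Near $S$, the scheme $\ol T$ is cut out by $P_S\setminus F$. It is log regular, with characteristic monoid $F$ along $S$. Log regularity passes to log smooth $X$-schemes, and a log regular scheme is regular exactly when its characteristic monoids are free.

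An affine open $U$ is \emph{small, with apex $S$}, if $S$ is the smallest stratum meeting $U$ and $P_S$ lifts to a chart on $U$. The small opens form a basis. When $U$ is fixed we write $P,L,V$ for $P_S,L_S,V_S$. For a subset $K\subset L$ with $K+P\subset K$, let $\cO(K)$ be the $\cO(U)$-submodule of the function field generated by the monomials in $K$. It does not depend on the chart. We have
\begin{equation}\label{eq:kato}
\bZ[K]\otimes^{\mathbf L}_{\bZ[P]}\cO(U)\simeq\cO(K).
\end{equation}
For an ideal of $P$ this is the Tor-independence theorem \cite[(6.1)]{Kato}, and every $K$ is a filtered union of translates of ideals.

\subsection{Parabolic sheaves with weights in a poset}
Let $U$ be small. Let $\Theta$ be a poset on which $L$ acts by automorphisms, with $a\le a+p$ for $p\in P$. We define a category $\Lambda_U$ with objects $\Theta$ and morphisms
$$\Lambda_U(a,b)=\cO(\{m\in L: a\le b+m\}),$$
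composed by multiplication. Objects in the same $L$-orbit are isomorphic. A \emph{module} is an $\cO(U)$-linear functor from $\Lambda_U$ to $\cO(U)$-modules. Each upward closed set $Q\subset\Theta$ gives a module
$$E_Q(b)=\cO(\{m:b+m\in Q\}).$$
For $Q=\{b\ge a\}$ this is the free module $E_a=\Lambda_U(a,-)$.

A functor $A\colon\Theta\to\mathrm{Ab}$ gives a module $A^\sharp(b)=\big(\bigoplus_{m\in L}A(b+m)\big)\otimes_{\bZ[P]}\cO(U)$. Let $\bZ_Q$ be the functor with value $\bZ$ on $Q$ and zero elsewhere. By \eqref{eq:kato}, we have $\bZ_Q^\sharp=E_Q$, and $\sharp$ preserves the exactness of bounded above complexes whose terms are direct sums of quotients $\bZ_Q/\bZ_{Q'}$. Applying this to the bar resolution of $\bZ_Q$, we get
\begin{equation}\label{eq:lim}
\RHom(E_Q,N)\simeq\mathrm R\!\varprojlim_{b\in Q}N(b).
\end{equation}

A \emph{weight system} $\Theta$ on $X$ consists of such posets $\Theta_S$, together with compatible equivariant monotone surjections $\Theta_S\to\Theta_T$ for $S\le T$. We require $\Lambda_U\otimes\cO(U')\to\Lambda_{U'}$ to be an equivalence for all small $U'\subset U$. By Zariski descent the derived categories of modules glue to a category $\Qcoh(X,\Theta)$, and the perfect complexes glue to $\Perf(X,\Theta)$. A map of weight systems $f\colon\Theta'\to\Theta$ gives, by precomposition, an exact functor $f^*$ with $f^*E_Q=E_{f^{-1}Q}$.

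For $\Theta_S=L_S\otimes\bQ$, ordered by the cone of $P_S$, the modules are the $L_\bQ/L$-graded modules over $\cO(U)\otimes_{\bZ[P]}\bZ[P_\bQ]$. So we recover $\Qcoh(\irs X)$ and $\Perf(\irs X)$ \cite{TV}, and the $E_a$ are line bundles.

We call a functor or a thick subcategory \emph{local} if it is given on every small open $U$, linearly over $\cO(U)$ and compatibly with restriction. Local subcategories are $X$-linear. Full faithfulness of a local functor can be checked on small opens. So can the assertion that finitely many local subcategories form a sod, because decomposition triangles are unique and therefore glue (compare \cite{SST2}). We also use that a compact object in the localizing subcategory generated by some compact objects lies in the thick subcategory they generate \cite[Lemma 2.2]{Ne}.

\subsection{Contractible posets}
For $a\in\bZ^n$ let $\square_a=\prod_j[a_j,a_j+1]$, with interior $\square_a^\circ$. For $C\subset\bR^n$ let
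$$\Theta(C)=\{a\in\bZ^n:\square_a^\circ\cap C\ne\varnothing\},$$
with the product order. We denote the coordinates of $\bR^n$ by $y_j$ and the standard basis by $e_j$.

\begin{lemma}\label{lem:contr}\mbox{}
\begin{enumerate}[leftmargin=*]
\item Let $C\subset\bR^n$ be non-empty, convex and relatively open. Suppose there is a vector $w$ parallel to $C$ such that, for each $j$, either $w_j>0$ or $y_j$ takes no integer value on $C$. Then $\Theta(C)$ is contractible.
\item Preorder $V$ by a convex cone $\Gamma$ with non-empty interior. Let $Q\subset V$ be a non-empty convex set such that $m+\inte\Gamma$ meets $\inte Q$ for every $m\in Q$. Then $Q\cap L_\bQ$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Theorem A.3.1]{HA}, a space is the homotopy colimit of a diagram of open subsets if, for each point, the indices of the subsets containing it form a contractible category. We apply this to diagrams of non-empty convex sets.

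For (1), cover $C$ by the sets $\{y\in C:y_j>a_j\text{ for all }j\}$ with $a\in\Theta(C)$. The indices attached to $y$ have the largest element $\lceil y\rceil-(1,\dots,1)$. It lies in $\Theta(C)$ because its open cube contains $y-\epsilon w$ for small $\epsilon>0$.

For (2), cover $\inte Q$ by the sets $\inte Q\cap(m+\inte\Gamma)$. The indices attached to $v$ form a directed set, since finitely many of them are dominated by any rational point of $v-\inte\Gamma$ close enough to $v$.
\end{proof}

\section{Parabolic sheaves on arrangements}

\subsection{Arrangements and conic resolutions}
A \emph{wall} on $X$ is a pair $(T,\ell)$, where $T\neq X^\circ$ is a stratum, called the \emph{center}, and $\ell\colon L_T\to\bZ$ is linear and positive on $P_T\setminus\{0\}$. Given walls $(T_i,\ell_i)$, we set $I_S=\{i:S\le T_i\}$ and write $\ell=(\ell_i)\colon V_S\to\bR^{I_S}$. If $T\ge S$ corresponds to the face $F$, then $I_T$ is the set of $i\in I_S$ such that $\ell_i$ vanishes on $F$.

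\begin{definition}
An \emph{arrangement} $\Omega$ on $X$ consists of finitely many walls, repetitions allowed, and of non-empty relatively open convex polyhedra $\Omega_S\subset\bR^{I_S}$, such that:
\begin{itemize}
\item every stratum of codimension one is the center of a wall;
\item the recession cone of $\Omega_S$ is the subspace $\ell(V_S)$;
\item for $S\le T$ the coordinate projection maps $\Omega_S$ onto $\Omega_T$.
\end{itemize}
\end{definition}

By the first condition the $\ell_i$, $i\in I_S$, generate the dual cone of $P_S$. Set $\Theta_S=\Theta(\Omega_S)$. The group $L_S$ acts on it through $\ell$ with finitely many orbits. Since $\ell(V_S)$ contains a vector with positive coordinates, $\Theta_S=\{\lfloor y\rfloor:y\in\Omega_S\}$. Inverting a face of $P_S$ removes exactly the inequalities indexed by $I_S\setminus I_T$ from the definition of $\Lambda_U$. Hence the $\Theta_S$ form a weight system, and we write $\Perf(X,\Omega)$ for its perfect complexes. Each $\Lambda_U$ is Morita equivalent to a finite $\cO(U)$-algebra.

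\begin{definition}\label{def:conic}
An arrangement is \emph{conic} if its walls are the orders of vanishing along the boundary components $D_i$, each taken once. In this case $\Perf(X,\Omega)$ is a \emph{conic resolution} of $X$. The \emph{standard} conic resolution $\cC(X)$ is given by $\Omega_S=\ell(V_S)$.
\end{definition}

For a conic arrangement $\Lambda_U(a,b)=\Gamma(U,\cO(\sum(b_i-a_i)D_i))$, since by \eqref{eq:kato} the left side is a finite intersection of principal fractional ideals and has the right valuations. This is the description given in the introduction. If $X$ is simplicial, then necessarily $\Omega_S=\bR^{I_S}$ and $\Theta_S=\bZ^{I_S}$. The modules are then the parabolic sheaves for the Kummer extensions $P_S\subset\bN^{I_S}$, that is, the sheaves on the canonical root stack \cite{BV,SST}. This stack is $X$ if $X$ is regular.

For an arbitrary arrangement we extend the notation $E_a=E_{\{b\in\Theta_S:\,b\ge a\}}$ to all $a\in\bZ^{I_S}$. For $J\subset I_S$ we set
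$$K_J(a)=E_a\Big/\sum_{j\in J}E_{a+e_j}.$$
This module is obtained by $\sharp$ from the indicator functor of $\{b\in\Theta_S: b\ge a,\ b_J=a_J\}$. So it vanishes outside the $L$-translates of this set. It has a Koszul resolution with terms $E_{a+e_{J_0}}$, where $J_0\subset J$ and $e_{J_0}=\sum_{j\in J_0}e_j$.

\subsection{Regularity and admissibility}\label{sec:reg}
Fix a stratum $S$ and drop it from the notation. Let $\Omega^0$ be the closure of $\Omega$. Let $\Omega^1$ be a closed polyhedron with the same recession cone whose interior contains $\Omega^0$. Set $\Omega^t=(1-t)\Omega^0+t\Omega^1$ and $\Theta^+=\Theta(\Omega^1)$. For $a\in\Theta^+$ let $t(a)\in[0,1)$ be the least $t$ such that $\square_a$ meets $\Omega^t$, and put
$$G(a)=\square_a\cap\Omega^{t(a)},\quad J(a)=\{j:y_j=a_j+1\text{ on }G(a)\},\quad J'(a)=\{j:y_j=a_j\text{ on }G(a)\}.$$
The \emph{signature} is $\sg(a)=(t(a),|J(a)|,|J'(a)|)$, ordered lexicographically. These data are $L$-invariant, up to translating $G(a)$, so there are finitely many signatures.

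\begin{lemma}\label{lem:sig}
We have $\sg(a)=(0,0,0)$ if and only if $a\in\Theta$. Let $a\in\Theta^+\setminus\Theta$, with data $t,J,J'$.
\begin{enumerate}[leftmargin=*]
\item There is a linear form $\lambda$ with coefficients negative on $J$, positive on $J'$ and zero elsewhere, such that $\max_{\Omega^t}\lambda=\min_{\square_a}\lambda$. It vanishes on $\ell(V)$, and $J\neq\varnothing$.
\item If $\varnothing\ne J_0\subset J$, then $a+e_{J_0}\in\Theta^+$ and $\sg(a+e_{J_0})<\sg(a)$.
\item If $b\in\Theta^+$, $b\ge a$, $b_J=a_J$ and $\sg(b)\le\sg(a)$, then $b$ has the same data $t,J,J'$ as $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y$ in the relative interior of $G(a)$. Then $a_j<y_j<a_j+1$ for $j\notin J\cup J'$. If $J=J'=\varnothing$, the open cube meets $\Omega^t$, so $t=0$ by minimality and $a\in\Theta$. The converse is clear.

(1) Let $u$ lie in the tangent cone of $\Omega^t$ at $y$, with $u_J\le0$ and $u_{J'}\ge0$. Then $y+\epsilon u\in G(a)$ for small $\epsilon>0$, so $u_{J\cup J'}=0$. Thus the image of the tangent cone in $\bR^{J\cup J'}$ is a polyhedral cone that meets this orthant only at the origin. Take for $\lambda$ a form which is non-positive on that image and positive on the non-zero points of the orthant. It is bounded above on $\Omega^t$, so it vanishes on $\ell(V)$. As $\ell(V)$ contains a positive vector, $\lambda$ has coefficients of both signs.

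(2) The cube of $a'=a+e_{J_0}$ contains $G(a)\subset\inte\Omega^1$. Hence $a'\in\Theta^+$ and $t(a')\le t$. In case of equality $G(a')\supset G(a)$, so $J(a')\subset J\setminus J_0$.

(3) We have $\min_{\square_b}\lambda\ge\min_{\square_a}\lambda$, while $\max_{\Omega^s}\lambda$ increases strictly with $s$. Therefore $t(b)=t$, and $G(b)$ lies in the face of $\square_b$ on which $\lambda$ is minimal. So $J(b)\supset J$ and $J'(b)\supset J'$, and the inequality of signatures forces equality.
\end{proof}

\begin{proposition}\label{prop:reg}
For every arrangement and every small open $U$, all finitely generated modules over $\Lambda_U$ and over $\Lambda_U^{\mathrm{op}}$ are perfect.
\end{proposition}

\begin{proof}
The opposite category comes from the arrangement $-\Omega$, so we treat $\Lambda_U$. First let $a\in\bZ^{I_S}$, and choose $\Omega^1$ so large that $a\in\Theta^+$. If $a\in\Theta$, then $E_a$ is free. Otherwise the $\Lambda_U$-module $K_{J(a)}(a)$ is zero by Lemma \ref{lem:sig}(3). The Koszul complex then resolves $E_a$ by modules $E_{a'}$ of smaller signature. By induction every $E_a$ is perfect.

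Now let $P'=\{(m,d)\in L\oplus\bZ^{I_S}:\ell(m)+d\ge0\}\cong L\oplus\bN^{I_S}$, and let $R=\cO(U)\otimes_{\bZ[P]}\bZ[P']$, graded by $d$. The map $P^{\mathrm{gp}}\to(P')^{\mathrm{gp}}$ is split injective, so $\Spec R$ is log smooth over $U$. Its characteristic monoids are free, so $R$ is regular. By \eqref{eq:kato} we have $R_{b-a}=E_a(b)$. Hence restriction to the degrees in $\Theta$ is an exact functor from graded $R$-modules to $\Lambda_U$-modules, and it sends the free modules of rank one to the $E_a$. Lifting a presentation, we see that any finitely generated $\Lambda_U$-module is the restriction of a finitely generated graded $R$-module. The latter has a finite resolution by summands of finite graded free modules.
\end{proof}

\begin{corollary}\label{cor:adm}
Let $\Omega$ and $\Omega'$ be arrangements on $X$ and on a closed stratum $Z$. The image of a local fully faithful functor $\Perf(Z,\Omega')\to\Perf(X,\Omega)$ is admissible, and both of its orthogonals are local.
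\end{corollary}

\begin{proof}
On a small open $U$, let $E$ be the image of a finite sum of free modules that generates the source. For perfect $N$, the complexes $\RHom(E,N)$ and $\RHom(N,E)$ have finitely generated total cohomology over $\cO(U)$. So they are perfect over $\End(E)$. The right adjoint is given by the first, and the left adjoint by the $\End(E)$-dual of the second. Both commute with restriction.
\end{proof}

\subsection{Restriction to a stratum}\label{sec:res}
Let $\Omega$ be an arrangement and $T$ a stratum. For $i\notin I_T$, the intersection $\ol{T_i}\cap\ol T$ is a disjoint union of closed strata, since an intersection of faces is a face. On each of them $\ell_i$ defines a wall of $\ol T$. The walls of $\ol T$ through a stratum $S\le T$ are then indexed by $I_S\setminus I_T$. Every stratum of codimension one in $\ol T$ is a center, because every ray of a sharp cone lies outside some facet.

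Let $G\subset\Omega_T$ be a non-empty bounded polyhedron, closed or relatively open. For $S\le T$ let $G_S$ be its preimage in $\Omega_S$, and let $\Omega^G_S$ be the relative interior of the projection of $G_S$ to $\bR^{I_S\setminus I_T}$. The recession cone of $G_S$ is $\ell(\ker(V_S\to V_T))$. So $\Omega^G$ is an arrangement on $\ol T$, and
\begin{equation}\label{eq:res}
b\in\Theta(\Omega_S^G)\iff\square_b^\circ\text{ meets the projection of }G_S.
\end{equation}
The same construction applies with the closures of the $\Omega_S$ in place of the $\Omega_S$.

\begin{lemma}\label{lem:embed}
Let $c\in\bZ^{I_T}$, and let $J\subset I_T$ be such that $\sum_{j\in J}\ell_j$ is positive on $P_T\setminus\{0\}$. Let $\Omega''$ be an arrangement on $\ol T$ with the walls just described. Suppose that, on every small open with apex $S\le T$ and for all $b,b'\in\Theta(\Omega''_S)$, we have $(c,b)\in\Theta_S$ and the natural map
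$$\RHom(K_J(c,b),K_J(c,b'))\longrightarrow K_J(c,b')(c,b)$$
is an equivalence. Then $E_b\mapsto K_J(c,b)$ defines a local fully faithful functor $\Perf(\ol T,\Omega'')\to\Perf(X,\Omega)$.
\end{lemma}

\begin{proof}
Let $F\subset P$ be the face of $T$. Each element of $P\setminus F$ has some $\ell_j>0$ with $j\in J$, so it annihilates $K_J(c,b)$. Thus these modules are supported on $\ol T$. The target of the displayed map is $\bZ[K]\otimes_{\bZ[P]}\cO(U)$, where $P\setminus F$ acts by zero and
$$K=\{m:\ \ell_J(m)=0,\quad\ell_{I_T}(m)\ge0,\quad\ell_{I_S\setminus I_T}(m)\ge b'-b\}.$$
The first two conditions say that $m$ maps to zero in $L_T$, that is, $m\in F^{\mathrm{gp}}$. By \eqref{eq:kato} for $\ol T$, the target is therefore $\Lambda_{U\cap\ol T}(b',b)=\operatorname{Hom}(E_b,E_{b'})$. This identification is given by restricting functions to $\ol T$. Hence it respects composition and restriction to smaller opens. The derived tensor product with the bimodule $K_J(c,-)$ is the required functor.
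\end{proof}

\subsection{Removing a wall}

\begin{theorem}\label{thm:deletion}
Let $\Omega'$ be an arrangement and $i$ one of its walls, with center $T$. Assume that forgetting $i$ and the coordinate $y_i$ gives an arrangement $\Omega$, and let $f\colon\Theta'\to\Theta$ be the projection. Then $f^*$ is fully faithful on perfect complexes, and there is a local sod
$$\Perf(X,\Omega')=\langle f^*\Perf(X,\Omega),\cB_1,\dots,\cB_r\rangle,\qquad\cB_\nu\simeq\Perf(\ol T,(\Omega')^{G_\nu}).$$
Here the $G_\nu$ represent the $L_T$-orbits of the non-empty sets $\Omega'_T\cap(\square_c^\circ\times\{k+1\})$, with $c\in\Theta_T$ and $k\in\bZ$.
\end{theorem}

\begin{proof}
We work on a small open with apex $S\le T$, as nothing happens on the others. We write elements of $\Theta'$ as pairs $(c,k)$, where $k$ is the $i$-th coordinate, and we set $K=K_{\{i\}}$. Call $(c,k)$ \emph{cut} if $(c,k)$ and $(c,k+1)$ both lie in $\Theta'$. By convexity, and since $\Omega'$ is stable under translation along a positive vector, this means that $\square_c^\circ\times\{k+1\}$ meets $\Omega'$. For cut $a$ we have a free resolution
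\begin{equation}\label{eq:two}
0\to E_{a+e_i}\to E_a\to K(a)\to0.
\end{equation}
Let $\cT$ be the thick subcategory generated by these $K(a)$. By \eqref{eq:two}, $\RHom(\cT,f^*N)=0$ for every $N$.

\emph{Step 1: if $(c,k_0)\in\Theta'$ and $k<k_0$, then $K(c,k)\in\cT$.} Note that $(c,k)$ need not lie in $\Theta'$. Let $H=\{d\ge c:(d,k)\text{ is cut}\}$. We claim that the bar complex with terms
$$\bigoplus_{d_0<\dots<d_n\text{ in }H}K(d_n,k)$$
resolves $K(c,k)$. It suffices to check this for the indicator functors, before applying $\sharp$. They all vanish except at the elements $(b,k)\in\Theta'$ with $b\ge c$. At such an element the complex computes the homology of the poset $\{d\in H:d\le b\}$. This poset is $\Theta(C)$ for the relatively open convex set
$$C=\{y:\ (y,k+1)\in\Omega',\quad c_j<y_j<b_j+1\text{ for all }j\}.$$
Choose points $z,z'\in\Omega'$ in the open cubes of $(c,k_0)$ and $(b,k)$. Then $z_i>k+1>z_i'$, so the segment joining them shows that $C\neq\varnothing$. Choose $v$ in the interior of the cone of $P$, scaled so that $w=z'-z+\ell(v)$ has $w_i=0$. Then $w$ is parallel to $C$. If $c_j<b_j$, then $w_j>0$. If $c_j=b_j$, then $y_j$ takes no integer value on $C$. So $\Theta(C)$ is contractible by Lemma \ref{lem:contr}(1), which proves the claim. Thus $K(c,k)$ lies in the localizing subcategory generated by $\cT$. It is compact by Proposition \ref{prop:reg}, so it lies in $\cT$.

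\emph{Step 2: the first factor.} Let $(c,k_0)\in\Theta'$. The module $f^*E_c$ is the union of the $E_{(c,k)}$. It is finitely generated, so it equals $E_{(c,k)}$ for $k\ll0$. By Step 1 the cokernel of $E_{(c,k_0)}\hookrightarrow f^*E_c$ lies in $\cT$. Hence
$$\RHom(f^*E_c,f^*N)=\RHom(E_{(c,k_0)},f^*N)=N(c).$$
As $f$ is surjective, $f^*$ is fully faithful. Its image and $\cT$ generate all the free modules, so they form a sod.

\emph{Step 3: the decomposition of $\cT$.} The form $\ell_i$ is interior to the dual cone of $P_T$, which is generated by the other walls in $I_T$. So $\ell_i=\sum_{j\in I_T\setminus\{i\}}\gamma_j\ell_j$ with all $\gamma_j>0$. The function $\varphi(a)=\sum\gamma_ja_j-a_i$ is $L$-invariant, and depends only on the image $\bar a$ of $a$ in $\Theta'_T$. For cut $a$ and $a'$,
$$\RHom(K(a),K(a'))=\big[K(a')(a)\to K(a')(a+e_i)\big].$$
If the second term is non-zero, then $\varphi(a)\ge\varphi(a')+1$. If the first is non-zero, then $\varphi(a)\ge\varphi(a')$, with equality only when $\bar a$ and $\bar a'$ are in the same $L_T$-orbit. So we obtain a sod of $\cT$ by grouping the $K(a)$ according to the orbit of $\bar a$, and ordering the orbits by decreasing $\varphi$. The grouping and the order do not depend on the open set.

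After translation, each group consists of the cut elements above a fixed cut element $(c,k)\in\Theta_T'$. By \eqref{eq:res}, these are indexed by $\Theta((\Omega')^G_S)$, where $G=\Omega'_T\cap(\square_c^\circ\times\{k+1\})$. Within a group the second term above vanishes, so Lemma \ref{lem:embed} applies.
\end{proof}

We call an arrangement \emph{rich} if every $\Omega_S$ is a translate of $\ell(V_S)$, and $\Theta_T$ has at least two $L_T$-orbits whenever $|T|=1$.

\begin{corollary}\label{cor:conic}
For every arrangement, $\Perf(X,\Omega)$ has a finite local sod in which one factor is a conic resolution of $X$ and the others are conic resolutions of proper closed strata. If $\Omega$ is rich and $S$ is a given stratum, the sod can be chosen so that $\ol S$ occurs.
\end{corollary}

\begin{proof}
If $\ell_i=n\ell'$ with $\ell'$ primitive, replace this wall by $n$ copies of $\ell'$, and replace $y_i$ by the coordinates $(y_i+k)/n$ for $0\le k<n$. This does not change the weight system. Now remove walls one at a time until the arrangement is conic. The first assertion follows from Theorem \ref{thm:deletion} and induction on the number of strata.

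For the second we may assume $S\le T$ with $|T|=1$. First remove the walls centered at $T$ that repeat the hyperplanes $y_i\in\bZ$ of another such wall. This does not change the weight system either. At least two walls centered at $T$ remain, and we remove one of them next. We get a factor $\Perf(\ol T,\Omega^G)$, where $G$ is a point of the line $\Omega_T$.

The arrangement $\Omega^G$ is rich. Its polyhedra are translates of the required subspaces. A stratum $S'$ of codimension one in $\ol T$ lies on a second boundary component $\ol{T'}$, and one period of the line $\Omega^G_{S'}$ covers at least one period of the line $\Omega_{T'}$. So there are at least two orbits at $S'$. We conclude by induction.
\end{proof}

\section{Parabolic sheaves on infinite root stacks}

\subsection{Approximation by arrangements}
A \emph{rational hyperplane} is a triple $(T,\ell,\alpha)$, where $(T,\ell)$ is a wall with $\ell$ primitive and $\alpha\in\bQ\cap[0,1)$. It is \emph{divisorial} if $|T|=1$. Consider a finite set of rational hyperplanes that contains the divisorial ones with $\alpha=0$. It defines an arrangement and a map of weight systems:
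$$\Omega_S=\{\ell(v)-\alpha:v\in V_S\},\qquad g\colon L_S\otimes\bQ\to\Theta_S,\quad g(m)=\lfloor\ell(m)-\alpha\rfloor.$$

\begin{lemma}
The functor $g^*\colon\Perf(X,\Omega)\to\Qcoh(\irs X)$ is fully faithful.
\end{lemma}

\begin{proof}
For $a\le b$ in $\Theta$, the poset $\{m:a\le g(m)\le b\}$ is contractible by Lemma \ref{lem:contr}(2). By Quillen's Theorem A, derived limits over $\{b\ge a\}$ are unchanged by pull-back along $g$. So \eqref{eq:lim} gives $\RHom(g^*E_a,g^*N)=N(a)$.
\end{proof}

Let $W$ be a set of rational hyperplanes that contains all the divisorial ones. We denote by $\cD_W(X)$ the union of the subcategories $g^*\Perf(X,\Omega)$ attached to the finite subsets of $W$.

\begin{proposition}\label{prop:fp}
If $W$ is the set of divisorial hyperplanes, then $\cD_W(X)=\Dfp(X)$. This category is stable under truncation, and it equals $\Perf(\irs X)$ if $X$ is simplicial.
\end{proposition}

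\begin{proof}
By quasi-compactness we may work on a small open. A finitely presented module is the cokernel of a map between finite sums of line bundles $E_m$. We have $E_m=g^*E_{g(m)}$ as soon as the finite subset contains the divisorial hyperplanes through $m$. Since $g^*$ is exact and full, the cokernel is $g^*$ of a finitely generated module. This module is perfect by Proposition \ref{prop:reg}.

Conversely, $g^*E_a=E_Q$ for a polyhedron $Q=\{m:\ell_i(m)\ge\beta_i\}$, with one rational inequality for each facet of $P$. Choose $m_i\in L_\bQ$ with $\ell_i(m_i)=\beta_i$ and $\ell_j(m_i)\le\beta_j$ for $j\neq i$. Then $Q=\bigcap_i(m_i+P_\bQ)$, and $E_Q=\bigcap_iE_{m_i}$ by \eqref{eq:kato}. All the $E_{m_i}$ lie in a common line bundle, so $E_Q$ is the kernel of a map $u$ of vector bundles. The cone of $u$ is perfect and its cokernel is finitely presented. Hence $E_Q\in\Dfp$.

Stability under truncation follows from Proposition \ref{prop:reg} and the exactness of $g^*$. If $P$ is simplicial, $Q$ is a translate of $P_\bQ$, so $E_Q$ is a line bundle.
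\end{proof}

\subsection{The main theorem}
Let $\cI$ be the disjoint union, over all strata, of the sets $\cI_S=(\bQ/\bZ)^{|S|,*}$. We use only that $\cI_{X^\circ}$ is a point and that the other $\cI_S$ are countably infinite.

\begin{theorem}\label{thm:main}
Let $X$ be log regular, and let $W$ be a set of rational hyperplanes that contains the divisorial ones. For every total order on $\cI$ there is a sod
$$\cD_W(X)=\langle\cA_\chi,\ \chi\in\cI\rangle$$
into admissible local subcategories. For $\chi\in\cI_S$, the factor $\cA_\chi$ is supported on $\ol S$ and is equivalent, by a local functor, to a conic resolution of $\ol S$. The factor attached to $X^\circ$ is $\cC(X)$.
\end{theorem}

\begin{proof}
Start from the divisorial hyperplanes with $\alpha=0$, which give $\cC(X)$. Add the other elements of the countable set $W$ one at a time. At each step apply Theorem \ref{thm:deletion}, and decompose the new factors by Corollary \ref{cor:conic}. This exhausts $\cD_W(X)$ by local subcategories
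$$\cC(X)=\cB_0\subset\cB_1\subset\cdots,\qquad\cB_n=\langle\cB_{n-1},\cC_n\rangle,$$
where each $\cC_n$ is a conic resolution of a proper closed stratum.

We can make every proper closed stratum occur infinitely often. After finitely many steps the arrangement is rich. From then on, adding a hyperplane centered at a stratum $T$ of codimension one produces a rich arrangement on $\ol T$, as in the proof of Corollary \ref{cor:conic}. There are infinitely many such steps for each $T$. We assign infinitely many of them to each $S\le T$ and use the second assertion of that corollary. We may therefore identify the set of indices $n$ with $\cI$, compatibly with the strata.

It remains to realize the given order. Put $\cA_0=\cB_0$. Suppose that $\cA_0,\dots,\cA_{n-1}$, taken in the given order, form a sod of $\cB_{n-1}$. Let $\mathcal L$ and $\mathcal R$ be generated by those that come before and after the index $n$. They are admissible in $\cB_n$ by Corollary \ref{cor:adm}. Set $\cA_n={}^\perp\mathcal L\cap\mathcal R^\perp\subset\cB_n$. Then $\cA_n$ is local, $\cB_n=\langle\mathcal L,\cA_n,\mathcal R\rangle$, and the projection $\cA_n\to\cB_n/\cB_{n-1}\simeq\cC_n$ is a local equivalence. In particular $\cA_n$ has the same support as $\cC_n$. The earlier factors are unchanged, so the $\cA_n$ form a sod of the union. Each is admissible in every $\Perf(X,\Omega)$ that contains it, and hence in the union.
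\end{proof}

Theorem \ref{A} follows from Proposition \ref{prop:fp} by choosing an order in which every $\cI_S$ is an interval.

\begin{example}
Let $X=\{xz=yw\}\subset\mathbb A^4_k$, with its toric log structure. At the vertex, $\ell(V)$ is the hyperplane $y_1+y_3=y_2+y_4$. The standard poset is given by $|a_1+a_3-a_2-a_4|\le1$. So $\cC(X)$ is the derived category of $\End(\cO(-D_1)\oplus\cO\oplus\cO(D_1))$. The other factors of $\Dfp(X)$ are infinitely many copies of $\Perf(\mathbb A^2)$ for each of the four boundary planes, of $\Perf(\mathbb A^1)$ for each of the four lines, and of $\Perf(k)$ for the vertex.
\end{example}

\subsection{Perfect complexes beyond the simplicial case}

\begin{theorem}\label{thm:perf}
Let $\Perf(\irs X)=\langle\cA,\cB\rangle$ be an $X$-linear sod. Suppose that one of the two factors, $\cT$, is supported on the boundary. If a boundary component $D_1$ is not $\bQ$-Cartier, then all objects of $\cT$ vanish at the generic point of $D_1$.
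\end{theorem}

\begin{proof}
The sod induces one over each local ring of $X$, compatibly with the projections. Indeed, by linearity the relative Hom complexes vanish on $X$, so semi-orthogonality localizes. The restrictions of global perfect complexes generate, because $\Qcoh$ of each finite root stack is generated by a perfect complex \cite[Theorem A]{HR}. Let $p$ denote the projection to $\cT$.

Localize at a point $x$ where $D_1$ is not $\bQ$-Cartier. Let $D_1,\dots,D_r$ be the boundary components through $x$, with generic points $\xi_i$ and valuations $\ell_i\colon L\to\bZ$. Then $e_1\notin\ell(L_\bQ)$, so there is a relation $\sum c_i\ell_i=0$ with $c_1\ne0$.

Let $N$ be a perfect complex supported on the boundary. It comes from the $n$-th root stack for some $n$. Over $\cO_{X,\xi_i}$ that stack is the quotient by $\mu_n$ of the spectrum of a discrete valuation ring. Let $\len_i(N)$ be $1/n$ times the alternating sum of the lengths of the cohomology of $N$ over this ring. It is independent of $n$. We claim that
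\begin{equation}\label{eq:len}
\textstyle\sum_ic_i\len_i(N)=0.
\end{equation}
The determinant of $N$ is isomorphic to some $E_m$, since $\cO_{X,x}\otimes_{\bZ[P]}\bZ[\frac1nP]$ is a local ring. It has a canonical trivialization over $X^\circ$, whose order along $D_i$ is $\len_i(N)$. A function that is invertible over $X^\circ$ is a monomial times a unit of $\cO_{X,x}$. So the vector $(\len_i(N))_i$ lies in $\ell(L_\bQ)$, which proves \eqref{eq:len}.

The restriction of $E_m$ to $\xi_i$ depends only on $\ell_i(m)$ modulo $\bZ$. Hence $\len_i(pE_m)=\psi_i(\ell_i(m))$ for a function $\psi_i\colon\bQ/\bZ\to\bQ$, and
$$\textstyle\sum_ic_i\psi_i(\ell_i(m))=0\qquad\text{for all }m\in L_\bQ.$$
Fix $h\in\bQ$. For each $i\ne1$ choose $u_i\in L_\bQ$ with $\ell_i(u_i)=0$ and $\ell_1(u_i)=h$. Taking finite differences along all the $u_i$ gives $(\tau_h-1)^{r-1}\psi_1=0$, where $\tau_h$ is translation by $h$. The operator $\tau_h$ has finite order, so it is semisimple, and $\tau_h\psi_1=\psi_1$. Thus $\psi_1$ is constant.

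Now work over $\cO_{X,\xi_1}$. There $K_0$ is generated by the line bundles, so $\len_1\circ p$ is a multiple of the rank. Every object $N=pN$ of $\cT$ therefore has $\len_1(N)=0$. But a graded complex over a discrete valuation ring is the sum of its shifted cohomology modules. These lie in $\cT$, and have non-zero length unless they vanish. So $N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $X$ is simplicial, apply Theorem \ref{A} and Proposition \ref{prop:fp}. Otherwise at some point there is a relation $\sum c_i\ell_i=0$ with, say, $c_1\ne0$. Then $D_1$ is not $\bQ$-Cartier, because a local equation of a multiple of $D_1$ would be a monomial times a unit. Given a sod as in (1), let $\cT$ be generated by the factors on the same side of $\cA_{X^\circ}$ as the factor of $D_1$. This contradicts Theorem \ref{thm:perf}.
\end{proof}

\section{Non-commutative motives of log regular schemes}

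The functor $\cU$ preserves filtered colimits and sends finite sod-s to direct sums \cite{BGT}. So $\cU(\cD_W(X))$ is the direct sum of the motives of the factors in Theorem \ref{thm:main}. We show that the differences between conic resolutions disappear in this sum.

\subsection{Comparison of conic resolutions}

\begin{lemma}\label{lem:thick}
Let $\Omega$ and $\Omega^+$ be arrangements with the same walls, such that each $\Omega_S^+$ is open in $\bR^{I_S}$ and contains the closure of $\Omega_S$. Then $\Perf(X,\Omega^+)$ has a finite sod in which one factor is $\Perf(X,\Omega)$ and the others come from arrangements on proper closed strata.
\end{lemma}

\begin{proof}
We use Section \ref{sec:reg}, with $\Omega_S^1$ the closure of $\Omega_S^+$. On a small open with apex $S$, consider the modules $K(a)=K_{J(a)}(a)$ over $\Theta^+_S$. They generate by Lemma \ref{lem:sig}(2). Those with $a\in\Theta_S$ are free, and generate a local copy of $\Perf(X,\Omega)$. The Koszul resolution and Lemma \ref{lem:sig}(2),(3) give
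\begin{equation}\label{eq:K}
\RHom(K(b),K(a))=K(a)(b)\qquad\text{if }\sg(b)\le\sg(a),
\end{equation}
and this vanishes unless $a$ and $b$ have the same data $t,J,J'$.

Let $a\notin\Theta_S$, with data $t,J,J'$ and linear form $\lambda$. Let $T\ne X^\circ$ correspond to the face on which all $\ell_j$, $j\in J$, vanish. Then $J\subset I_T$, and $\sum_J\ell_j$ is positive on $P_T\setminus\{0\}$. The relation $\lambda\circ\ell=0$ shows that $J'\subset I_T$ too. So $\lambda$ is a form on $\bR^{I_T}$. Let $c$ be the image of $a$ in $\Theta_T^+$. Using $\lambda$ as in Lemma \ref{lem:sig}(3), we get $t(c)=t$, $J(c)\supset J$ and $J'(c)\supset J'$. These inclusions are equalities because $G(a)$ maps into $G(c)$.

Apply Section \ref{sec:res} to $G=G(c)$ and the polyhedra $\Omega^t_S$. We claim that the elements above $c$ with data $t,J,J'$ are the pairs $(c,b)$ with $b$ as in \eqref{eq:res}. For such an element, a relative interior point of $G(c,b)$ lies in $G_S$ and projects into $\square_b^\circ$. Conversely, let $b$ be as in \eqref{eq:res}. Then $t(c,b)=t$, and $G(c,b)$ is a subset of $G_S$ containing a non-empty relatively open part of it. Since $G_S$ maps onto $G(c)$, the element $(c,b)$ has data $t,J,J'$.

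Group the $K(a)$ with $a\notin\Theta_S$ by $T$ and by the $L_T$-orbit of $c$. By \eqref{eq:K} and Lemma \ref{lem:embed}, each group generates a local copy of the category of an arrangement on $\ol T$. Order the groups by decreasing signature, with $\Perf(X,\Omega)$ last. Groups of equal signature are orthogonal unless they have the same $J$, and hence the same $T$. In that case write $\sum_J\ell_j=\sum_{I_T}\gamma_j\ell_j$ with all $\gamma_j>0$, and put $\varphi(c)=\sum_{I_T}\gamma_jc_j-\sum_Jc_j$. As in Step 3 of Theorem \ref{thm:deletion}, these groups are semi-orthogonal when ordered by decreasing $\varphi$.
\end{proof}

\begin{theorem}\label{thm:motive}
For every set $W$ as in Theorem \ref{thm:main},
$$\cU(\cD_W(X))\simeq\bigoplus_S\bigoplus_{\cI_S}\cU(\cC(\ol S)).$$
\end{theorem}

\begin{proof}
Put $u_S=\cU(\cC(\ol S))$. For a closed union of strata $B$, put $N_B=\bigoplus_{S\subset B}u_S^{\oplus\bN}$. Then $N_B\simeq N_B^{\oplus\bN}$, and $N_B\simeq N_B\oplus N_{B'}$ for $B'\subset B$. Write $\partial S=\ol S\setminus S$. We claim that the motive $u$ of any arrangement on $\ol S$ satisfies
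\begin{equation}\label{eq:absorb}
u\oplus N_{\partial S}\simeq u_S\oplus N_{\partial S}.
\end{equation}
By induction this holds for all $S'<S$. So adding the motive of an arrangement on such an $\ol{S'}$ does not change $N_{\partial S}$. By Corollary \ref{cor:conic} we may then assume that the arrangement on $\ol S$ is conic. Define $\Omega^+$ by taking, at each stratum, the convex hull of the closures of the given polyhedron and of the standard one, and adding the open cube with sides $(-1,1)$. Lemma \ref{lem:thick}, applied to both arrangements, gives \eqref{eq:absorb}.

For $S\neq X^\circ$, let $M_S$ be the sum of the motives of the $\cA_\chi$ with $\chi\in\cI_S$. Summing \eqref{eq:absorb} gives $M_S\oplus N_{\partial S}\simeq u_S^{\oplus\bN}\oplus N_{\partial S}$. Adding the strata one at a time, starting from the smallest, we get $\bigoplus_{S\subset B}M_S\simeq N_B$ for every closed union $B$ of boundary strata. Take for $B$ the whole boundary and add $u_{X^\circ}$.
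\end{proof}

\subsection{Log blow-ups}
Let $\Dall(X)$ be the category $\cD_W(X)$ for the set $W$ of all rational hyperplanes. On a small open it is generated by the modules $E_Q$, where $Q\subset V$ runs over the closed rational polyhedra whose recession cone is the cone of $P$.

\begin{proposition}\label{prop:all}
For a log blow-up $\pi\colon Y\to X$, push-forward along $\irs Y\to\irs X$ is an equivalence $\Dall(Y)\simeq\Dall(X)$.
\end{proposition}

\begin{proof}
We may assume that $X$ is small. Let $\sigma$ be the dual cone of $P$. The scheme $Y$ is log regular, and is pulled back from the toric modification given by a subdivision of $\sigma$ \cite{Kato,Ni2}. It is covered by small opens $Y_\tau$, one for each cone $\tau$ of the subdivision. Parabolic sheaves on $Y_\tau$ are modules for the set $L_\bQ$ preordered by $\tau^\vee$. For $Q$ as above, the modules $E_{Q+\tau^\vee}$ glue to an object $\widetilde E_Q\in\Dall(Y)$. It suffices to prove three statements.

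\emph{Step 1: $\mathrm R\pi_*\widetilde E_Q=E_Q$.} By \eqref{eq:kato} we may compute the \v Cech complex over $\bZ$, one monomial at a time. For $m\in L_\bQ$ consider the convex set $B=\{\xi\in\sigma:\xi(m)<\min_Q\xi\}$. We have $m\in Q+\tau^\vee$ if and only if $\tau\cap B=\varnothing$. So the \v Cech complex in degree $m$ is the cochain complex of a simplex relative to the nerve of the cover of $B$ by the maximal cones. If $m\in Q$, then $B$ is empty and the cohomology is $\bZ$ in degree zero. Otherwise the nerve is contractible and the cohomology vanishes.

\emph{Step 2: $\RHom(\widetilde E_Q,N)\simeq\RHom(E_Q,\mathrm R\pi_*N)$ for $N\in\Dall(Y)$.} By \v Cech descent and \eqref{eq:lim}, we must compare two derived limits of $N|_{Y_\tau}$. One is over the rational points of $Q+\tau^\vee$, preordered by $\tau^\vee$. The other is over those of $Q$, ordered by $\sigma^\vee$. Write $N|_{Y_\tau}=g^*N'$, for a finite set of hyperplanes on $Y_\tau$ that includes the facets of $Q+\tau^\vee$. Let $\Xi$ be the image under $g$ of the rational points of $Q+\tau^\vee$. For $b\in\Xi$, the condition $g(m)\le b$ cuts out a non-empty open convex subset of $Q+\tau^\vee$. It does the same in $Q$, because $g$ is monotone along $\tau^\vee$. By Lemma \ref{lem:contr}(2) both subsets are contractible for their respective orders. Hence both limits equal the derived limit of $N'$ over $\Xi$.

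\emph{Step 3: the $\widetilde E_Q$ generate $\Dall(Y)$.} Every rational polyhedron with recession cone $\tau^\vee$ has the form $Q+\tau^\vee$. So, given $N$, there are finitely many $\widetilde E_Q$ that generate $N$ on each $Y_\tau$. Choose an arrangement on $Y$, with weight system $\Theta$, whose category contains $N$ and these objects. Let $j_\tau\colon Y_\tau\to Y$ be the inclusions. In $\Qcoh(Y,\Theta)$, the \v Cech resolution puts $N$ in the thick subcategory generated by the objects $\widetilde E_Q\otimes\mathrm Rj_{\tau*}\cO$. The non-negative powers of the ample bundle $\cO(1)$ generate $\Qcoh(Y)$. Moreover $\widetilde E_Q(n)=\widetilde E_{Q+n\Delta}$, where $\Delta$ is the Newton polyhedron of the ideal that was blown up. Thus $N$ lies in the localizing subcategory generated by the compact objects $\widetilde E_{Q+n\Delta}$. Being compact, it lies in the thick subcategory they generate.
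\end{proof}

\begin{theorem}\label{thm:blowup}
For every log blow-up $Y\to X$ we have $\cU(\Dfp(X))\simeq\cU(\Dfp(Y))$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:motive} the motive of $\cD_W$ is independent of $W$. Together with Propositions \ref{prop:fp} and \ref{prop:all}, this gives
$$\cU(\Dfp(X))\simeq\cU(\Dall(X))\simeq\cU(\Dall(Y))\simeq\cU(\Dfp(Y)).$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cox} M.~R. Ballard, C.~Berkesch, M.~K. Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, and J.~Huang. King's conjecture and the Cox category. arXiv:2501.00130.

\bibitem{BLS} D.~Bergh, V.~A. Lunts, and O.~M. Schn\"urer. Geometricity for derived categories of algebraic stacks. \emph{Selecta Math.}, 22:2535--2568, 2016.

\bibitem{BGT} A.~Blumberg, D.~Gepner, and G.~Tabuada. A universal characterization of higher algebraic $K$-theory. \emph{Geom. Topol.}, 17:733--838, 2013.

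\bibitem{BV} N.~Borne and A.~Vistoli. Parabolic sheaves on logarithmic schemes. \emph{Adv. Math.}, 231:1327--1363, 2012.

\bibitem{FMS} E.~Faber, G.~Muller, and K.~E. Smith. Non-commutative resolutions of toric varieties. arXiv:1805.00492.

\bibitem{Ha} K.~Hagihara. Structure theorem of Kummer \'etale $K$-group. \emph{$K$-Theory}, 29:75--99, 2003.

\bibitem{HR} J.~Hall and D.~Rydh. Perfect complexes on algebraic stacks. \emph{Compos. Math.}, 153:2318--2367, 2017.

\bibitem{IU} A.~Ishii and K.~Ueda. The special McKay correspondence and exceptional collections. \emph{Tohoku Math. J.}, 67:585--609, 2015.

\bibitem{Kato} K.~Kato. Toric singularities. \emph{Amer. J. Math.}, 116:1073--1099, 1994.

\bibitem{LLM} A.~D. Lauda, A.~M. Licata, and A.~Manion. From hypertoric geometry to bordered Floer homology via the $m=1$ amplituhedron. arXiv:2009.03981.

\bibitem{LLLM} S.~Lee, Y.~Li, S.-Y. Liu, and C.~Y. Mak. Fukaya categories of hyperplane arrangements. arXiv:2405.05856.

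\bibitem{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem{Mi} E.~Miller. Homological algebra of modules over posets. arXiv:2008.00063.

\bibitem{Ne} A.~Neeman. The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 25:547--566, 1992.

\bibitem{Ni2} W.~Nizio{\l}. Toric singularities: log-blow-ups and global resolutions. \emph{J. Algebraic Geom.}, 15:1--29, 2006.

\bibitem{Ni1} W.~Nizio{\l}. $K$-theory of log-schemes. I. \emph{Doc. Math.}, 13:505--551, 2008.

\bibitem{Sa} M.~Satriano. Canonical Artin stacks over log smooth schemes. \emph{Math. Z.}, 274:779--804, 2013.

\bibitem{SST} S.~Scherotzke, N.~Sibilla, and M.~Talpo. Parabolic semi-orthogonal decompositions and Kummer flat invariants of log schemes. arXiv:1803.06398.

\bibitem{SST2} S.~Scherotzke, N.~Sibilla, and M.~Talpo. Gluing semi-orthogonal decompositions. arXiv:1901.01257.

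\bibitem{SV1} \v S.~\v Spenko and M.~Van den Bergh. Non-commutative resolutions of quotient singularities for reductive groups. \emph{Invent. Math.}, 210:3--67, 2017.

\bibitem{SV2} \v S.~\v Spenko and M.~Van den Bergh. Semi-orthogonal decompositions of GIT quotient stacks. arXiv:1603.02858.

\bibitem{TV} M.~Talpo and A.~Vistoli. Infinite root stacks and quasi-coherent sheaves on logarithmic schemes. arXiv:1410.1164.

\bibitem{Va} D.~Vaintrob. Categorical logarithmic Hodge theory, I. arXiv:1712.00045.

\bibitem{Za} T.~Zaslavsky. Facing up to arrangements: face-count formulas for partitions of space by hyperplanes. \emph{Mem. Amer. Math. Soc.}, no.~154, 1975.

\end{thebibliography}

\end{document}
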